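\documentclass[aps,pra,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Exact Charged Moments at All Ballistic Times and the Limits of the Space-Time Swap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charged moments encode the fluctuations of a conserved charge in a subsystem and the distribution of entanglement among its sectors. After an integrable quench, their initial growth is conjectured to follow from thermodynamic Bethe ansatz equations with space and time exchanged. We compute them rigorously for a family of interacting brickwork circuits built from the box-ball rule. The family has infinitely many soliton species, a scattering kernel of full rank, and arbitrarily many distinct velocities. For every R\'enyi index $\alpha>0$, every real counting field, every finite union of intervals and all ballistic times, the exponent is the maximum of an explicit function of finitely many variables. For $\alpha\le1$ this proves the swapped equations in these circuits, with the signs of the dressed velocities in the tilted state. The rule that uses bare velocities, recently argued to be exact, fails already for the von Neumann entropy. For $\alpha>1$ the dressed rule can fail too: a species can be pinned at zero velocity, and its equation is then replaced by two inequalities. We give an example in closed form.
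\end{abstract}
\maketitle

\textit{Introduction.---}
A conserved charge is frozen in an isolated system, but the share of it held by a region $A$ fluctuates, and these fluctuations grow together with the entanglement of $A$. Both processes are recorded by the charged moments~\cite{GS}
\be
Z_{\alpha,\beta}(A,t)=\tr\big[\hat\rho_A(t)^\alpha e^{\beta\hat Q_A}\big].
\ee
They give the full counting statistics (FCS) at $\alpha=1$ and the R\'enyi entropies at $\beta=0$. We take $\beta$ real, as in Refs.~\cite{asym,TCKB}.

Bertini, Calabrese, Collura, Klobas and Rylands~\cite{source}, building on Ref.~\cite{renyi}, showed that for symmetric initial states and $|A|\ge2t$ these moments are stationary quantities of a system with space and time exchanged. For integrable models they conjectured $\log Z_{\alpha,\beta}\simeq t(s_{\alpha,\beta}+s_{\alpha,-\beta})$, where the slope due to one end of $A$ obeys the swapped thermodynamic Bethe ansatz (TBA) equations
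\be\label{swap}
s_{\alpha,\beta}=\sum_n\varepsilon'_n\mathcal L_n,\qquad
\mathcal L_n=\sigma_n\log\big[(1-\vartheta_n)^\alpha+\vartheta_n^\alpha y_n^{-\sigma_n}\big],\qquad
\log y_n=-\beta q_n+\sum_jT_{nj}\mathcal L_j .
\ee
Here $\varepsilon_n$, $q_n$ and $\vartheta_n$ are the energy, charge and filling of species $n$, and $T$ is the scattering kernel. They chose $\sigma_n={\rm sgn}\,\varepsilon_n'$, and for later times they proposed an interpolation in which each mode saturates abruptly.

The choice of signs has remained in question. Ballistic fluctuation theory~\cite{BFT} and Ref.~\cite{asym} use the dressed velocity, and hydrodynamic arguments point to corrections for asymmetric states~\cite{HDR}. Ref.~\cite{TCKB} argues that the bare sign is exact even when it differs from the dressed one, and asks for a proof. A form-factor resummation supports the R\'enyi slope in field theories~\cite{DDS}, and macroscopic fluctuation theory gives the FCS of Rule 54 at all ballistic times~\cite{HB}. As far as we know, exact checks with interactions are confined to automata with one species moving in each direction, chiefly Rule 54~\cite{R54}. There the two signs coincide.

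In this letter we obtain two main results for a family of circuits in which the two signs differ. The first is a proven formula for the charged moments on the whole ballistic scale, with no restriction on $t/|A|$. The second is the corrected form of Eq.~\eqref{swap} that follows from it, together with explicit counterexamples to both sign rules. All proofs are in the Supplemental Material (SM).

\textit{Box-ball circuits.---}
Fix an integer $\kappa\ge2$. A box holds $b\in\{0,1\}$ balls and a carrier holds $u\in\{0,\dots,\kappa\}$. When they meet, they are updated by the involution~\cite{TSM}
\be
F_\kappa(b,u)=\begin{cases}(0,u+1)&b=1,\ u<\kappa,\\(1,u-1)&b=0,\ u>0,\\(b,u)&\text{otherwise.}\end{cases}
\ee
This is the crystal limit of a higher-spin XXZ $R$-matrix~\cite{IKT}. Each qudit of our chain consists of a box and a carrier, and the gate is
\be
\hat U\ket{b_1,u_1}\ket{b_2,u_2}=\ket{b_2',u_2'}\ket{b_1',u_1'},\qquad
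(b_2',u_1')=F_\kappa(b_2,u_1),\quad (b_1',u_2')=F_\kappa(b_1,u_2).
\ee
One time step is two brickwork layers, and lengths are measured in two-site cells. For $z>0$ each cell starts in the state
\be
\ket{\psi_0}\propto\sum_{b,u}z^{(b+u)/2}\,\ket{b',u}\ket{b,u'},\qquad (b',u')=F_\kappa(b,u),
\ee
and the first layer couples neighbouring cells.

The right-moving carriers and left-moving boxes form one box-ball system, which we call leg $+$. The remaining ones form its mirror image, leg $-$. The initial state is a thermofield double of the two legs. Its solitons therefore come in pairs of opposite velocity, as in an integrable quench~\cite{PPV}. We take $\hat Q$ to be the number of balls on leg $+$ minus that on leg $-$, so that $\hat Q\ket{\psi_0}=0$. After the relabelling $(b,u)\to(1-b,\kappa-u)$ on left-moving qudits, its density is $u-b$ on every site, up to a constant. This is precisely the setting of Ref.~\cite{source}.

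Write $[n]=1+z+\dots+z^{n-1}$. For $z\le1$ the TBA data of the solitons of size $n=1,2,\dots$ on leg $+$ are~\cite{KMP}
\be\label{data}
\varepsilon_n'=\min(n,\kappa)-1,\qquad q_n=n,\qquad T_{nj}=2\min(n,j)-\delta_{nj},\qquad \vartheta_n=\frac{z^n}{[n+1]^2}.
\ee
On leg $-$ the signs of $\varepsilon_n'$, $q_n$, $\sigma_n$ and $\mathcal L_n$ are reversed, so it doubles the slope. We use Eq.~\eqref{data} only to compare with Eq.~\eqref{swap}; our proofs do not assume the TBA.

\textit{Finite time dynamics.---}
A history of one leg can be encoded in $\kappa$ static words, which we call tapes. Tape $k<\kappa$ lists holes and solitons of size $k$. A stretch of it is described by their numbers, $\mathbf n=(X,N)$. All larger solitons travel together and form a binary word, tape $\kappa$. A stretch of this word is described by $\mathbf n=(X^0,X^1,N)$, which count its patterns $00$, $11$ and $10$, and we set $X=X^0+X^1$. With $h(X,N)=(X+N)\log(X+N)-X\log X-N\log N$, we assign to a stretch an entropy, a cost and a ball number:
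\be\label{SEB}
\begin{aligned}
S_k&=h(X,N),& E_k&=-X\log(1-\vartheta_k)-N\log\vartheta_k,& B_k&=kN\quad(k<\kappa),\\
S_\kappa&=h(X^0,N)+h(X^1,N),\quad& E_\kappa&=-X\log\tfrac{[\kappa]}{[\kappa+1]}-X^1\log z-N\log\vartheta_\kappa,\quad& B_\kappa&=\kappa N+X^1 .
\end{aligned}
\ee

Place cuts at $La_1<\dots<La_m$, and let $A$ consist of the cells with an odd number of cuts to their left. Thus $m=1$ is a half line and $m=2$ is an interval. On each leg, every cut marks a position on every tape. A \emph{profile} is a collection of real vectors $\mathbf n_k^{i\pm}$, with $k\le\kappa$ and $i\le m$, that satisfies two conditions. First, for each $k$ the $2m$ vectors are totally ordered componentwise, with $\mathbf n_k^{i\pm}\le\mathbf n_k^{(i+1)\pm}$. Second,
\be\label{bethe}
X_k^{i\pm}+2\sum_{j=1}^\kappa\min(k,j)N_j^{i\pm}=(k+1)a_i\mp(k-1)t .
\ee
Sort the vectors of tape $k$, call their successive differences $\Delta_{k,1},\dots,\Delta_{k,2m-1}$, and define
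\be\label{F}
\mathcal F=\sum_{k=1}^\kappa\Big\{\sum_{p\ \rm odd}(S_k-\alpha E_k)(\Delta_{k,p})+\alpha\sum_{p\ \rm even}(S_k-E_k)(\Delta_{k,p})+\beta\sum_{i=1}^m(-1)^iB_k(\mathbf n_k^{i+}-\mathbf n_k^{i-})\Big\}.
\ee

\begin{theorem}\label{T1}
For all $\kappa\ge2$, $z>0$, $\alpha>0$ and $\beta\in\mathbb R$,
\be
\lim_{L\to\infty}\frac1L\log Z_{\alpha,\beta}(A,Lt)=\max_{\rm profiles}\mathcal F .
\ee
\end{theorem}

This is our first main result. The odd stretches are read by $A$ on one leg and by its complement on the other, and they label the Schmidt vectors. The even stretches are not shared, but their fluctuations move the cuts through Eq.~\eqref{bethe}. The theorem needs no assumption on how modes saturate. At $\alpha\to1$ it yields the quasiparticle formula of Ref.~\cite{AC} (SM, Sec.~\ref{S4}).

\textit{Space-time swap.---}
For $m=1$ the maximum equals $t\,s_{\alpha,\beta}$. It involves one stretch per tape. Let $\sigma_k=\pm$ according to whether this stretch crosses the cut of leg $+$ rightwards or leftwards. If the stretch is empty, we call the tape \emph{pinned}. Define
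\be
\varphi_k(w)=\alpha\log(1-\vartheta_k)-\log(1-\vartheta_k^\alpha e^w),\qquad k<\kappa,
\ee
and let $\varphi_\kappa(w)$ be the root $\mu$ of
\be\label{last}
(1-P_0)(1-P_1)=\vartheta_\kappa^\alpha e^w,\qquad P_0=\big([\kappa]/[\kappa+1]\big)^\alpha e^{-\mu}<1,\quad P_1=z^\alpha e^\beta P_0<1 .
\ee
We set $\varphi_k=+\infty$ if $\vartheta_k^\alpha e^w\ge1$. Consider the equations
\be\label{eqs}
\sigma_k\mu_k=\varphi_k(\sigma_kw_k),\qquad w_k=\beta k-2\sum_{j=1}^\kappa\min(k,j)\mu_j,\qquad \sigma_\kappa=+ .
\ee
For $z\le1$ and $z^\alpha e^\beta\le1$ they are equivalent to Eq.~\eqref{swap} with $\sigma_n=+$ for $n\ge\kappa$. The dictionary is $\mu_k=\mathcal L_k$ for $k<\kappa$ and $\mu_\kappa=\sum_{n\ge\kappa}\mathcal L_n$ (SM, Sec.~\ref{S3}). We call a solution \emph{self-consistent} if $\sigma_kD_k\ge0$ for all $k$, where
\be\label{dress}
D_k+2\sum_j\min(k,j)\,\varphi_j'(\sigma_jw_j)D_j=k-1 .
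\ee
Here $D_k$ is the hole current of tape $k$ in the state tilted by $\alpha$ and $\beta$, so it has the sign of the dressed velocity in that state.

\begin{theorem}\label{T2}
At every maximiser $\sigma_\kappa=+$ and at most one tape is pinned. There is a vector $\mu$ with
\be\label{slope}
s_{\alpha,\beta}=2\sum_{k=1}^\kappa(k-1)\mu_k
\ee
that obeys Eq.~\eqref{eqs} on the unpinned tapes, while on a pinned tape
\be\label{ineq}
\varphi_k(w_k)\le\mu_k\le-\varphi_k(-w_k).
\ee
For $\alpha\le1$, the slope $s_{\alpha,\beta}$ is the largest value of the right-hand side of Eq.~\eqref{slope} over all self-consistent solutions of Eq.~\eqref{eqs}.
\end{theorem}

This is our second main result. The ends of the interval \eqref{ineq} correspond to the two signs in Eq.~\eqref{swap}, and the interval can have an interior only for $\alpha>1$. In that case sharing letters with the complement has a cost in either direction. The dominant histories can then adjust the other tapes so that tape $k$ does not cross the cut at all.

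\textit{Tests.---}
We now compare the two sign rules with the exact answer. The calculations are analytic.

\begin{theorem}\label{T3}
(a) Let $z=1$, $\beta=0$ and $\kappa\ge8$. Take the bare signs $\sigma_n=+$ for $n\ge2$, and either sign for $n=1$, where $\varepsilon_1'=0$. The solution of Eq.~\eqref{swap} that vanishes at $\alpha=1$ gives a von Neumann entropy slope strictly below the exact one.

(b) Let $z=1$, $\beta=0$, $\kappa=10$ and $\alpha=2$. Then tape $2$ is pinned, and
\be\label{example}
s_{2,0}=\log\frac{3^8\,r(1+r)^3}{4\cdot11^4},\qquad r=\frac{\sqrt{145}-9}{36}.
\ee
No self-consistent solution of Eq.~\eqref{eqs} gives this slope.

Failure (a) persists for $z$ near $1$, and failure (b) for $(z,\alpha,\beta)$ near $(1,2,0)$.
\end{theorem}

Part (a) contradicts the bare-sign rule of Refs.~\cite{source,renyi,TCKB} in a homogeneous quench. The reason is that collisions with larger solitons reverse the motion of those of size $2$. Part (b) shows that using dressed signs is not enough.

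\textit{Conclusions.---}
We have determined the charged moments of an interacting many-species family at all ballistic times. In this family the swapped TBA is a theorem for $\alpha\le1$, once its signs are fixed self-consistently and the largest solution is selected. For $\alpha>1$ it must be supplemented by Eq.~\eqref{ineq}. Our proofs use that the gates permute basis states and that the counting field is real, and they make no statement about the XXZ chain. Pinning involves a species with a sharp velocity, and whether it has a counterpart for continuous rapidities is open. Equations~\eqref{bethe} and \eqref{F} are built from TBA data alone, so they are a natural candidate for the general case.

\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{SM-\arabic{equation}}
\begin{center}{\large\bf Supplemental Material}\end{center}

This supplement contains the proofs.
\begin{itemize}
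\item[-] In Sec.~\ref{S1} we construct the tapes.
\item[-] In Sec.~\ref{S2} we find the Schmidt spectrum and prove Theorem~\ref{T1}.
\item[-] In Sec.~\ref{S3} we prove Theorem~\ref{T2} and relate Eq.~\eqref{eqs} to Eq.~\eqref{swap}.
\item[-] In Sec.~\ref{S4} we take the limit $\alpha\to1$ and prove Theorem~\ref{T3}.
\end{itemize}
Throughout, $\mathsf m$ is the positive definite $\kappa\times\kappa$ matrix $\min(k,j)$, and $e_k=k-1$.

\section{Tapes}\label{S1}

The linearisation of the box-ball system is known. The reduction below is the skip map of Ref.~\cite{Suda}, a relative of the 10-elimination and of the slot decomposition~\cite{lin}. Soliton-dependent coordinates of this kind have been used in hydrodynamics~\cite{coord}. We need a version that is local along arbitrary space-like paths, so we derive it.

A \emph{history} consists of boxes $\eta(x,\tau)$ and carriers $u(x,\tau)$ on $\mathbb Z^2$ with
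\be
\big(\eta(x,\tau+1),u(x+1,\tau)\big)=F_\kappa\big(\eta(x,\tau),u(x,\tau)\big).
\ee
Each row has finitely many balls, and each carrier starts empty. For two boxes we write $P\preceq P'$ if $x\le x'$ and $\tau\ge\tau'$. Since $F_\kappa$ is invertible, the boxes and carriers crossed by any down-right path from $P$ to $P'$ determine the whole rectangle between them.

A bond $(x-1,x)$ of a row is a \emph{flip} if its two letters differ and a \emph{repeat} otherwise. Let $f(x,\tau)$ count the flips up to $x$, so that $\eta=f \bmod 2$. The coordinate $\bar x=x-\tau-f$ increases by one at each repeat. Let $\bar\eta(\bar x,\tau)$ be the repeated letter at the repeat that reaches $\bar x$, and let $g(\bar x,\tau)$ be the value of $f$ there. Let $\bar f$ count the flips of $\bar\eta$.

\begin{lemma}\label{L1}
(i) $f(x,\tau)-f(x,\tau+1)$ equals $1$ if $\eta(x,\tau)\ne\eta(x,\tau+1)$, and $0$ otherwise.

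(ii) For $\kappa\ge2$, $\bar\eta$ is a history of capacity $\kappa-1$, whose carrier holds $v=u(x+1,\tau)-\eta(x,\tau)$ balls after box $\bar x(x,\tau)$.

(iii) $g(\bar x,\tau)-\bar f(\bar x,\tau)=2\mathcal N(\bar x-1)$, where $\mathcal N$ does not depend on $\tau$. The map $\eta\mapsto(\bar\eta,\mathcal N)$ is a bijection onto the pairs in which $\mathcal N$ is integer, nondecreasing, initially zero and eventually constant.
\end{lemma}

\begin{proof}
Let $a,b$ be the letters at $x-1,x$ in row $\tau$, and $c,d$ those in row $\tau+1$. Note that $0\le v\le\kappa-1$. Inserting $u(x)=v(x-1)+a$ in the rule gives $d=a$ and $v(x)=v(x-1)$ at a flip. At a repeat it gives $(d,v(x))=F_{\kappa-1}(a,v(x-1))$. There are two kinds of repeat.

If $d\ne a$, then $c=d$. Indeed, $c=a$ would mean that the carrier was full ($a=1$) or empty ($a=0$) at $x-1$, and it could not then act at $x$.

If $d=a$, the letter at $x+1$ in row $\tau+1$ is also $a$. Indeed, the next bond is either a flip or a repeat of the same kind.

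So either $d=a$, or $a=b\ne c=d$. In both cases $1_{a\ne b}-1_{c\ne d}=1_{b\ne d}-1_{a\ne c}$. Summing over $x$ proves (i).

Now consider the repeat that reaches $\bar x$ in row $\tau$, and use (i). If $d\ne a$, the same bond is the repeat that reaches $\bar x$ in row $\tau+1$, and $g$ drops by one. If $d=a$, the bond $(x,x+1)$ is that repeat, and $g$ is unchanged. In both cases $\bar\eta(\bar x,\tau+1)=d$, which proves (ii).

Thus $g$ drops exactly when $\bar\eta$ changes. By (i) applied to $\bar\eta$, so does $\bar f$, and $g-\bar f$ is independent of $\tau$. Within a row, the number of flips between consecutive repeats is odd if their letters differ and even if they agree, and it is otherwise arbitrary. Hence a row is equivalent to its reduced row together with $\mathcal N$. One row determines the history, so (iii) follows.
\end{proof}

The first tape is the lattice path that rises from $(\bar x,\mathcal N(\bar x-1))$ to $(\bar x,\mathcal N(\bar x))$ and then takes one step to the right. Vertical steps are solitons and horizontal steps are holes. A box points to $\big(\bar x,\lfloor(f-\bar f)/2\rfloor\big)$, which lies on this path.

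Iterating the reduction gives histories $\eta_1=\eta,\eta_2,\dots,\eta_\kappa$. The last has capacity one, so $\eta_\kappa(x,\tau)=\xi(x-\tau)$ for a binary word $\xi$, which is tape $\kappa$. By Lemma~\ref{L1}, histories are in bijection with $\kappa$-tuples of tapes that contain finitely many solitons.

For a box $P=(x,\tau)$ put $X_0=x$. Let $f_k$ be the flip count of $\eta_k$ at $(X_{k-1},\tau)$, set $f_{\kappa+1}=0$, and define
\be
X_k=X_{k-1}-\tau-f_k,\qquad N_k=\lfloor(f_k-f_{k+1})/2\rfloor .
\ee
Let $X^1$ count the patterns $11$ of $\xi$ up to position $X_{\kappa-1}-\tau$, and let $X^0=X_\kappa-X^1$. This defines the \emph{pointers} $\mathbf n_k(P)$. We call $(f_1,\dots,f_\kappa,X^1)$ the \emph{address} of $P$. It fixes the pointers and the letter at $P$, and it depends only on the row of $P$ up to $P$.

\begin{lemma}\label{L2}
Below, all constants depend only on $\kappa$ and $z$.

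(a) $X_k+2(\mathsf mN)_k=x-k\tau+O(1)$. The number $H(P)$ of balls in the row up to $P$ is $\sum_kB_k(\mathbf n_k)+O(1)$.

(b) If $P\preceq P'$, then $\mathbf n_k(P)\le\mathbf n_k(P')$, and they differ by $O(|P-P'|)$. The address of $P$ and the data on a down-right path from $P$ to $P'$ determine the address of $P'$ and all tape letters between the pointers.

(c) Under the product measure with weight $z$ per ball, these data have probability $\exp[-\sum_kE_k(\Delta_k)+O(1)]$, where $\Delta_k=\mathbf n_k(P')-\mathbf n_k(P)$.
\end{lemma}

\begin{proof}
(a) We have $f_k=2\sum_{j\ge k}N_j+O(1)$ and $X_k=x-k\tau-\sum_{j\le k}f_j$, which gives the first relation. One reduction removes $\lceil f/2\rceil$ of the balls up to $P$. Hence $H=\sum_k\lceil f_k/2\rceil+X^1$, which gives the second.

(b) Walk through the boxes of the rectangle from $P$ to $P'$ by steps to the right and down. By Lemma~\ref{L1}(i), each step increases $f$ by one if the letter changes, and increases $\bar x$ by one otherwise. So $f$ and $\bar x$ are known along the walk.

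When $\bar x$ increases, the box reached is the right end of a repeat, whose letter gives the reduced box $\bar x$. For a downward step this repeat is of the kind $d=a$, so the reduced box is the same in both rows. Each downward step also gives the reduced carrier $v$. The first reduced box is fixed by the address. These data form a down-right path across the reduced rectangle. They determine that rectangle, and hence $\bar f$.

At each increase of $\bar x$ we then learn $\mathcal N(\bar x-1)=(f-\bar f)/2$, which reconstructs the first tape between the pointers. At fixed $\bar x$, a step raises $f$ by one and $\bar f$ by at most one, so the pointer never moves back. The bound on its increment is immediate. Induction on $\kappa$ completes the argument, since for capacity one the walk simply reads $\xi$.

(c) Let the path cross $n_b$ boxes and $n_c$ carriers. By conservation it carries $H(P')-H(P)+O(1)$ balls, and its probability is $z^{\rm balls}[2]^{-n_b}[\kappa+1]^{-n_c}$. Let $\gamma_k$ be the coefficient of $X$ in $-E_k$. Since $1-\vartheta_k=[k][k+2]/[k+1]^2$,
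\be
\sum_{k\ge j}\gamma_k=\log\frac{[j]}{[j+1]},\qquad \sum_k\gamma_k\min(k,j)=-\log[j+1].
\ee
Substitute $\Delta X_k=n_b+kn_c-2(\mathsf m\Delta N)_k+O(1)$ into $-\sum_kE_k$. The coefficients of $n_b$ and $n_c$ become $-\log[2]$ and $-\log[\kappa+1]$. That of $\Delta N_j$ becomes $\log\vartheta_j+2\log[j+1]=j\log z$, and that of $\Delta X^1$ is $\log z$. By (a), this is the claim.
\end{proof}

For $k<\kappa$, $e^{-E_k}$ is the probability of a word whose letters are independent solitons with probability $\vartheta_k$. Up to a bounded factor, $e^{-E_\kappa}$ is the probability of a word of the Markov chain with $p_{00}=[\kappa]/[\kappa+1]$ and $p_{11}=zp_{00}$, for which $p_{01}p_{10}=\vartheta_\kappa$. Therefore $E_k-S_k\ge0$ is a relative entropy. It vanishes only when the counts have their typical ratios.

We also need a stability bound. Let two sets of pointers be ordered on each tape, so that $\delta X_k\,\delta N_k\ge0$. If $\delta X+2\mathsf m\,\delta N=b$, then $2\,\delta N\cdot\mathsf m\,\delta N\le b\cdot\delta N$. Hence
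\be\label{stab}
|\delta\mathbf n_k|\le C|b| .
\ee
In particular, profiles form a compact set modulo common shifts, which leave $\mathcal F$ unchanged.

\section{Schmidt spectrum and proof of Theorem~\ref{T1}}\label{S2}

\subsection{Reduction to a finite matrix}

Identify the initial cells with the vertices $x+\tau=0$. Leg $+$ evolves towards larger $x+\tau$ and leg $-$ towards smaller. Because $F_\kappa$ is a bijection that conserves balls, the product measure $\mathbb P$ is the same on every down-right path. The evolved state is therefore
\be
\sum_\omega\sqrt{\mathbb P(\omega)}\;\ket{\omega\text{ on }\Gamma_+}\ket{\omega\text{ on }\Gamma_-},
\ee
where $\Gamma_\pm$ are the staircases $x+\tau\simeq\pm2Lt$. Cut $i$ meets $\Gamma_\pm$ next to a box $P_{i\pm}=L(a_i\pm t,-a_i\pm t)+O(1)$.

Gates that act inside $A$ or inside its complement do not change $Z_{\alpha,\beta}$. We use them to deform the outermost parts of $\Gamma_\pm$ until both paths join the top-left and bottom-right corners of a rectangle of size $O(L)$ and coincide outside it. The outside is then a product of neutral pairs and can be dropped.

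For bookkeeping we attach two fixed half rows with finitely many balls. One ends in a box $O$ next to the top-left corner. The other starts in a box $O'$ next to the bottom-right corner. Arbitrary data on either path now define a unique history $\omega$.

Let $a(\omega)$ and $b(\omega)$ be the contents of $A$ and of its complement. Let $M$ be the matrix with entries $\sqrt{\mathbb P(\omega)}\,e^{\beta Q_A/2\alpha}$ at $(a(\omega),b(\omega))$ and zeros elsewhere. Since $\hat Q_A$ commutes with $\hat\rho_A$, the moment $Z_{\alpha,\beta}$ is the sum of the $2\alpha$-th powers of the singular values of $M$.

\subsection{Classes}

A \emph{class} $\mathcal C$ specifies $Q_A$ and the addresses of all $P_{i\pm}$ and of $O'$. The address of $O$ is fixed, so there are polynomially many classes.

By Lemma~\ref{L2}(b), membership in $\mathcal C$ imposes separate conditions on $a$ and on $b$. Each segment between cuts must lead from one prescribed address to the next, and the boxes $P_{i\pm}$ must have the prescribed letters. So the part $M_{\mathcal C}$ of $M$ is a submatrix, and its singular values are bounded by those of $M$.

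Conversely, $M=\sum_{\mathcal C}M_{\mathcal C}$. For $n$ summands, Weyl's inequality bounds the $(n(j-1)+1)$-th singular value of $M$ by the sum of the $j$-th ones of the summands. For every $\alpha>0$, $Z_{\alpha,\beta}$ is thus within a polynomial factor of the largest $Z_{\mathcal C}$, the corresponding sum for $M_{\mathcal C}$.

Fix a class. The segments of $A$ on leg $\pm$ read a set $I_\pm$ of tape letters, and the complement reads the remaining letters between $O$ and $O'$. The symmetric difference of $I_+$ and $I_-$ consists of the odd stretches. Denote its content by $\chi$. Each letter of $\chi$ is read by $A$ on one leg and by the complement on the other. So $\chi$ is a function of $a$ and also a function of $b$, and $M_{\mathcal C}$ is a direct sum of blocks labelled by $\chi$.

Each block has rank one. To see this, take $\omega,\tilde\omega\in\mathcal C$ with the same $\chi$. Define a history $\omega_\pm$ by placing on $\Gamma_\pm$ the data of $\omega$ inside $A$ and those of $\tilde\omega$ outside. By Lemma~\ref{L2}(b), the tapes of $\omega_\pm$ agree with those of $\omega$ on $I_\pm$ and with those of $\tilde\omega$ elsewhere. Since $\chi$ is common, $\omega_+$ and $\omega_-$ have the same tapes, so they are the same history. This history has contents $(a(\omega),b(\tilde\omega))$. The support of the block is therefore a product set, and its entries factorise because $\mathbb P$ is a product measure on $\Gamma_-$. We conclude that
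\be\label{ZC}
Z_{\mathcal C}=e^{\beta Q_A}\sum_\chi\mathbb P(\mathcal C,\chi)^\alpha .
\ee

\subsection{Upper bound}

Let $S_{\rm o}$ and $E_{\rm o}$ be the total entropy and cost of the odd stretches of $\mathcal C$. Let $I_{\rm e}$ be the total of $E-S$ over the even ones. By binomial counting, there are at most $e^{S_k+O(\log L)}$ words with given counts.

Within a class, the letters between $O$ and $O'$ determine the history. Sum Lemma~\ref{L2}(c) over the unshared letters, and use $S\le E$ on the two outer stretches. This gives
\be\label{two}
\#\{\chi\}\le e^{S_{\rm o}+O(\log L)},\qquad \mathbb P(\mathcal C,\chi)\le e^{-E_{\rm o}-I_{\rm e}+O(\log L)} .
\ee
Therefore $\log Z_{\mathcal C}\le S_{\rm o}-\alpha E_{\rm o}-\alpha I_{\rm e}+\beta Q_A+O(\log L)$.

By Lemma~\ref{L2}(a), the right-hand side is $L\mathcal F+O(\log L)$, with $\mathcal F$ evaluated on the pointers divided by $L$. These vectors are ordered as required and satisfy Eq.~\eqref{bethe} up to $O(1/L)$. Compactness and continuity give $\limsup L^{-1}\log Z_{\alpha,\beta}\le\max\mathcal F$.

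\subsection{Lower bound}

Fix a profile, scaled by $L$, and a large constant $R$. For each tape form a polygon from a typical stretch of $RL$ letters, the prescribed stretches, and another typical stretch of $RL$ letters. Each polygon starts with $N=X^1=0$. We translate it in $X$ so that Eq.~\eqref{bethe} holds at its marked points; one translation per tape suffices.

Over the range of the polygons, sample the tapes independently from the Bernoulli and Markov laws of Sec.~\ref{S1}. Leave them empty elsewhere, and call this law $\pi$. Let $\mathcal E$ be the event that every tape stays within $\delta L$ of its polygon, where $\delta\to0$ slowly. Stirling's formula, applied to short pieces with prescribed counts, gives
\be
\pi(\mathcal E)\ge e^{S_{\rm o}-E_{\rm o}-I_{\rm e}-o(L)} .
\ee
Each sample defines a history. On $\mathcal E$, Lemma~\ref{L2}(a) and Eq.~\eqref{stab} place the pointers of $P_{i\pm}$ within $o(L)$ of the profile. By Lemma~\ref{L2}(b), those of $O$ and $O'$ lie in the sampled range if $R$ is large enough.

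At the cost of a polynomial factor, pass to a subevent $\mathcal E'$ on which $Q_A$ and the addresses of $O$, $O'$ and all $P_{i\pm}$ are fixed. Take the two half rows from one member of $\mathcal E'$. If we attach them to the path data of any other member, its addresses and its letters between $O$ and $O'$ are unchanged, by Lemma~\ref{L2}(b). All these path data thus belong to one class $\mathcal C$.

Distinct words between $O$ and $O'$ come from distinct path data. By Lemma~\ref{L2}(c), each of these has $\mathbb P$-probability at least a constant times the $\pi$-probability of its words. Hence
\be\label{PC}
\mathbb P(\mathcal C)\ge{\rm const}\cdot\pi(\mathcal E')\ge e^{S_{\rm o}-E_{\rm o}-I_{\rm e}-o(L)} .
\ee
Finally,
\be
\sum_\chi\mathbb P(\mathcal C,\chi)^\alpha\ge
\begin{cases}\mathbb P(\mathcal C)^\alpha\,\#\{\chi\}^{1-\alpha},&\alpha\ge1,\\
\mathbb P(\mathcal C)\,\big[\max_\chi\mathbb P(\mathcal C,\chi)\big]^{\alpha-1},&\alpha\le1 .\end{cases}
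\ee
With Eqs.~\eqref{ZC}, \eqref{two} and \eqref{PC}, both cases give $\log Z_{\mathcal C}\ge L\mathcal F-o(L)$, where $\mathcal F$ is evaluated on the unscaled profile. This proves Theorem~\ref{T1}. \qed

\section{The slope and the swapped equations}\label{S3}

\subsection{Proof of Theorem~\ref{T2}}

For $m=1$ let $\mathbf d_k=(\mathbf n_k^{1-}-\mathbf n_k^{1+})/2t$. Its components all have the sign $\sigma_k$. Call its hole and soliton components $D_k$ and $M_k$. Then $s_{\alpha,\beta}=2\max\Phi$, where
\be
\Phi=\sum_k\big[(S_k-\alpha E_k)(\sigma_k\mathbf d_k)+\beta B_k(\mathbf d_k)\big],\qquad D+2\mathsf mM=e .
\ee
With $D_0=-1$, the constraint is equivalent to
\be\label{diff}
D_{k+1}-2D_k+D_{k-1}=2M_k\quad(1\le k<\kappa),\qquad D_\kappa-D_{\kappa-1}=1-2M_\kappa .
\ee
Suppose that $\mathbf d_\kappa\le0$. Descending in $k$, Eq.~\eqref{diff} gives $D_k-D_{k-1}\ge1$ at every step, so $D_0\le-\kappa$. This is impossible. Hence in every profile tape $\kappa$ is unpinned and $\sigma_\kappa=+$.

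For any $\mu$, with $w$ as in Eq.~\eqref{eqs}, the constraint implies
\be\label{G}
\Phi=e\cdot\mu+\sum_kG_k,\qquad
G_k=(S_k-\alpha E_k)(\sigma_k\mathbf d_k)+\beta\big[B_k(\mathbf d_k)-kM_k\big]+w_kM_k-\mu_kD_k .
\ee
If $\varphi_k(\sigma_kw_k)$ is finite, then
\be\label{Gb}
G_k\le|D_k|\,\big[\varphi_k(\sigma_kw_k)-\sigma_k\mu_k\big],
\ee
because the difference of the two sides is a relative entropy. Its reference law has soliton probability $\vartheta_k^\alpha e^{\sigma_kw_k}$ for $k<\kappa$, and staying probabilities $P_0,P_1$ for $k=\kappa$. Equality holds exactly at the ratios of that law, where $M_k=\varphi_k'(\sigma_kw_k)D_k$. In particular, a self-consistent solution defines a profile with $\Phi=e\cdot\mu$, so its value is at most $s_{\alpha,\beta}/2$.

Now take a maximiser. We first show that an unpinned tape has no vanishing component. Choose $D_k$ as the independent variable on tapes with $D_k=0\ne M_k$, and $M_k$ on the others. The constraint can be solved for the remaining variables, since all principal minors of $\mathsf m$ are positive. Each dependent variable is either nonzero or is the $D_k$ of a pinned tape, which may take either sign. On tape $\kappa$ the split of $D_\kappa$ into its two parts is a further free variable. If an unpinned tape had a vanishing component, we could therefore switch on such a component by $\epsilon$. This gains an entropy of order $\epsilon\log(1/\epsilon)$ at a cost $O(\epsilon)$, a contradiction.

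Let $k$ be the first index with $D_k\ge0$. Then $M_k\ge0$ and $D_k>D_{k-1}$, so by Eq.~\eqref{diff} $D$ increases strictly from there on. At most one tape is therefore pinned.

The constraint, restricted to the unpinned tapes, has full rank: row $j$ contains $D_j$ if tape $j$ is unpinned, and the remaining row contains $M_\kappa$. So there are Lagrange multipliers $\mu$ for which each unpinned $G_k$ is stationary. As $G_k$ is concave and homogeneous of degree one, it vanishes there and is maximal. This gives Eqs.~\eqref{eqs} and \eqref{slope}.

Next, give the pinned tape an arbitrary stretch of size $\epsilon$ and either sign, and compensate on the other tapes. Their $G_j$ change by $O(\epsilon^2)$. Hence $G_k\le0$ for all such stretches, which is Eq.~\eqref{ineq}.

Equation~\eqref{ineq} requires
\be
(1-\vartheta_k)^{2\alpha}\le(1-\vartheta_k^\alpha e^{w_k})(1-\vartheta_k^\alpha e^{-w_k})\le(1-\vartheta_k^\alpha)^2 .
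\ee
This is impossible for $\alpha<1$. For $\alpha=1$ it forces $w_k=\mu_k=0$, and then Eq.~\eqref{eqs} holds with either sign. So for $\alpha\le1$ the maximiser comes from a self-consistent solution. \qed

\subsection{Resummation of the large solitons}

Put $\log y_n=-w_n-\mathcal L_n$. Then Eq.~\eqref{swap} on leg $+$ becomes
\be
\sigma_n\mathcal L_n=\alpha\log(1-\vartheta_n)-\log(1-\theta_n),\qquad \theta_n=\vartheta_n^\alpha e^{\sigma_nw_n},\qquad w_n=\beta n-2\sum_{j\ge1}\min(n,j)\mathcal L_j .
\ee
For $n<\kappa$ this is Eq.~\eqref{eqs}. For $n\ge\kappa$ take $\sigma_n=+$, let $\Lambda_n=\sum_{j\ge n}\mathcal L_j$, and set
\be
P_0^{(n)}=\big([n]/[n+1]\big)^\alpha e^{-\Lambda_n},\qquad P_1^{(n)}=z^\alpha e^\beta P_0^{(n)} .
\ee
The equations then read $P_i^{(n+1)}=P_i^{(n)}/(1-\theta_n)$ and $\theta_{n+1}=\theta_nP_0^{(n+1)}P_1^{(n+1)}$. Consequently $R_n=(1-P_0^{(n)})(1-P_1^{(n)})-\theta_n$ obeys
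\be
R_{n+1}=R_n/(1-\theta_n).
\ee

Let $z\le1$ and $z^\alpha e^\beta\le1$. For a summable solution of Eq.~\eqref{swap} we have $P_0^{(n)}\uparrow1$ and $\theta_n\to0$, so $R_n\to0$. Since $|R_n|$ cannot decrease, $R_\kappa=0$. This is Eq.~\eqref{last} with $\mu=\Lambda_\kappa$.

Conversely, start the recursion from Eq.~\eqref{last}. Then $R_n=0$ for all $n$, and the $P_i^{(n)}$ increase while staying below one. This forces $\theta_n\to0$, then $P_0^{(n)}\to1$, and then $\Lambda_n\to0$. So we obtain a solution of Eq.~\eqref{swap}. The two expressions for the slope agree because $\varepsilon_n'=\kappa-1$ for $n\ge\kappa$.

\section{Von Neumann limit and proof of Theorem~\ref{T3}}\label{S4}

\subsection{The limit $\alpha\to1$}

At $(\alpha,\beta)=(1,0)$ we have $Z_{\alpha,\beta}=1$, and $-\mathcal F$ is a sum of relative entropies. A maximiser therefore has the typical ratios $\lambda_k=N/X=\varphi_k'(0)$ on every stretch. The matrix $1+2\mathsf m\lambda$, with $\lambda$ diagonal, is invertible. So the maximiser is unique up to shifts:
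\be
X_k^{i\pm}=a_iW_k\mp tV_k,\qquad V=(1+2\mathsf m\lambda)^{-1}e,\qquad W=(1+2\mathsf m\lambda)^{-1}(k+1)_k .
\ee
By uniqueness, $\max\mathcal F$ is differentiable in $\alpha$ at $\alpha=1$. Since $\log Z_{\alpha,0}$ is convex in $\alpha$, its derivative converges as well.

Let $\mathfrak s_k>0$ be the typical value of $S_k/X$. The von Neumann entropy of an interval of length $L\ell$ then obeys
\be
\frac{S_A}{L}\to2\sum_k\mathfrak s_k\min\big(\ell W_k,\,2t|V_k|\big).
\ee
This is the quasiparticle formula, with velocities $\pm V_k/W_k$. For a half line the slope is $2\sum_k\mathfrak s_k|V_k|$.

On the other hand, linearise Eq.~\eqref{eqs} at $\alpha=1$, $\mu=0$ with fixed signs. This gives $(1+2\lambda\mathsf m)\,\partial_\alpha\mu=-(\sigma_k\mathfrak s_k)_k$, so the predicted slope is $2\sum_k\mathfrak s_k\sigma_kV_k$.

At $z=1$ we have $\lambda_k=1/(k(k+2))$ for $k<\kappa$ and $\lambda_\kappa=1/(2\kappa)$. Equation~\eqref{diff} is then solved by
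\be
V_k=\frac{k(k+2)}{3(\kappa+1)}-\frac1{k+1}.
\ee
For $\kappa\ge8$ this gives $V_2<0$. With $\sigma_2=+$ the prediction falls short by at least $4\mathfrak s_2|V_2|$. The sign of $V_2$ is stable under small changes of $z$, which proves part (a).

\subsection{A pinned species}

Let $z=1$, $\alpha=2$, $\beta=0$ and $\kappa=10$, so that $\vartheta_k=(k+1)^{-2}$. The number $r$ solves $81r(1+2r)=8$ and lies between $1/12$ and $1/11$. Put $\nu_k=k-2+81r$, and note that $\nu_{10}=162r(1+r)$. Define
\be
w_0=0,\qquad e^{w_1}=\frac{1+r}{16r},\qquad e^{w_k}=\frac{(k+1)^4}{\nu_k^2}\quad(2\le k\le10),\qquad w_{11}=w_{10},
\ee
and $\mu_k=(w_{k+1}-2w_k+w_{k-1})/2$. Then $w=-2\mathsf m\mu$.

Substitution shows that Eq.~\eqref{eqs} holds for $k=1$ with $\sigma_1=-$ and $\theta_1=r/(1+r)$. It also holds for $3\le k\le10$ with $\sigma_k=+$ and $\theta_k=\nu_k^{-2}$. In these cases $\vartheta_k^3\le\theta_k\le\vartheta_k$, so
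\be
(1-\theta_k)(1-\vartheta_k^4/\theta_k)\ge(1-\vartheta_k)^2>(1-\vartheta_k)^4 .
\ee
Hence, for $k\ne2$ and $k<10$, the inequality in Eq.~\eqref{ineq} that belongs to the opposite sign holds strictly.

For $k=2$ we have
\be
e^{\mu_2}=\frac{324\,r^{3/2}\sqrt{1+r}}{1+81r},\qquad e^{\varphi_2(w_2)}=\frac{64/81}{1-(81r)^{-2}},\qquad e^{\varphi_2(-w_2)}=\frac{64/81}{1-r^2}.
\ee
The strict forms of the two inequalities \eqref{ineq} reduce to
\be
\sqrt{1+r}\,(81r-1)>16\sqrt r,\qquad (1-r^2)(1+81r)>256\,r^{3/2}\sqrt{1+r}.
\ee
For $1/12<r<1/11$ the left-hand sides exceed $5.7$ and $7.6$, while the right-hand sides are below $4.9$ and $7.4$. So both hold. By Eqs.~\eqref{G} and \eqref{Gb}, every profile has $\Phi\le e\cdot\mu$.

The bound is attained by
\be
D_1=-\frac1{2(1+r)},\qquad D_k=\frac{(\nu_k^3-\nu_k)-(\nu_2^3-\nu_2)}{3\nu_{10}\nu_k}\quad(2\le k\le10),
\ee
with $M_1=rD_1$, $M_k=D_k/(\nu_k^2-1)$ for $2\le k\le9$, and $M_{10}=D_{10}/(2\nu_9)$, where $D_{10}$ is split equally between its two parts. These counts have the required signs and ratios, and $D_2=M_2=0$. They satisfy Eq.~\eqref{diff}; at $k=2$ this uses $D_3=\nu_2/\nu_{10}=-D_1$. Therefore $s_{2,0}=2e\cdot\mu=w_1-w_{10}$, which is Eq.~\eqref{example}.

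Any maximiser must have $G_k=0$ for all $k$. By the strict inequalities, tape $2$ is then empty and the other tapes have the signs and ratios above. The linear constraint has a single solution with these ratios, so the maximiser is unique.

Suppose that a self-consistent solution $\tilde\mu$ gave the same slope. Its profile would be this maximiser. The ratios fix $\tilde w_k=w_k$ for $k\ne2$, because each $\varphi_k$ is strictly convex, and hence $\tilde\mu_k=\mu_k$ for $k\ne2$. Since $w_1=-2\sum_j\mu_j$, also $\tilde\mu_2=\mu_2$. But $\mu_2$ satisfies Eq.~\eqref{eqs} for neither sign, a contradiction.

For nearby parameters, the maximisers are close to this one by compactness. Their multipliers are close to $\mu$, since the unpinned tapes determine them as above. The inequalities at $k=2$ therefore remain strict, and the same conclusion holds. This proves part (b). \qed

\end{document}
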